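\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\leqexc}{\leq_{\operatorname{exc}}}
\newcommand{\XX}{\mathfrak{X}_\sigma}
\newcommand{\EE}{\mathfrak{E}_\sigma}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sE}{\mathsf{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Nevanlinna pair and logarithmic general type]{Nevanlinna pair and logarithmic general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

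\begin{abstract}
He and Ru proved that a Nevanlinna pair $(X,D)$ is algebraically hyperbolic. We extend this from curves to subvarieties of every dimension: each subvariety of $X\setminus D$ is of log general type, and its degree is bounded in terms of its logarithmic volume. The key is a construction of parabolic curves of very fast growth in any quasi-projective manifold which is not of log general type. For surfaces we prove the converse, and so determine all Nevanlinna pairs of dimension two. We also disprove the conjecture of He and Ru that the complement $X\setminus D$ of a Nevanlinna pair is Kobayashi hyperbolic.
\end{abstract}
\thanks{2020 {\it Mathematics Subject Classification.} 32H30, 32Q45, 32A22, 14E30.}
\maketitle

\section{Introduction}
Let $R$ be a compact Riemann surface and $D\subset R$ a finite set. Nevanlinna's Second Main Theorem bounds the growth of holomorphic maps into $R$ by the number of preimages of $D$ precisely when $K_R+D$ has positive degree. In higher dimension, the conjectures of Griffiths and Vojta predict such a bound, outside an exceptional set, when $K_X+D$ is big. In this paper we show that, for maps from parabolic Riemann surfaces, this positivity is necessary in every dimension.

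We use the setting of He and Ru \cite{HR}, which builds on P\u{a}un--Sibony \cite{PS}. A {\it parabolic Riemann surface} is an open Riemann surface $Y$ with a proper continuous function $\sigma:Y\to[0,\infty)$ such that $\log\sigma$ is harmonic apart from finitely many logarithmic poles. Put $B(r)=\{\sigma<r\}$, $S(r)=\{\sigma=r\}$, $d\mu_r=d^c\log\sigma|_{S(r)}$ and $\varsigma=\int_{S(r)}d\mu_r$, where $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. For a nowhere vanishing holomorphic vector field $\xi$ on $Y$, let
$$\XX(r)=\int_1^r\chi(B(t))\frac{dt}{t},\qquad \EE(r)=\int_{S(r)}\log^-|d\sigma(\xi)|^2d\mu_r .$$
For a holomorphic map $f:Y\to X$, a $(1,1)$-form $\eta$ and a divisor $D$ on $X$, let
$$T_{f,\eta}(r)=\int_1^r\frac{dt}{t}\int_{B(t)}f^*\eta,\qquad \overline N_f(r,D)=\int_1^r\#\big(B(t)\cap f^{-1}(D)\big)\frac{dt}{t}.$$
The symbol $\leqexc$ denotes an inequality valid outside a set of $r$ of finite measure.

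\begin{definition}[\cite{HR}]
Let $D$ be an effective Cartier divisor on a projective variety $X$. Then $(X,D)$ is a {\it Nevanlinna pair} if there is a positive $(1,1)$-form $\eta$ on $X$ such that
\begin{equation}\label{np}
T_{f,\eta}(r)\leqexc \overline N_f(r,D)-\XX(r)+(\delta+2\varsigma)\log r+\EE(r)+O(1)
\end{equation}
for all $(Y,\sigma,\xi)$ as above, all holomorphic $f:Y\to X$ with $f(Y)\not\subset D$, and all $\delta>0$.
\end{definition}

The two general theorems of \cite{HR} are the following. If $X\setminus D$ is hyperbolically imbedded in $X$, then $(X,D)$ is a Nevanlinna pair (\cite[Theorem 1.3]{HR}, after Brotbek--Brunebarbe \cite{BB}). A Nevanlinna pair is algebraically hyperbolic \cite[Theorem 1.4]{HR}. That is, for an ample $A$ there is $C>0$ such that
\begin{equation}\label{alg}
\deg f^*A\le C\big(\#f^{-1}(D)+\max\{0,2g-2\}\big)
\end{equation}
for every map $f$ from a compact Riemann surface of genus $g$ with image not in $D$.

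Our main result extends (\ref{alg}) to all dimensions. Let $V\not\subset D$ be an irreducible subvariety of $X$. Take a resolution $W\to V$ on which the reduced preimage $B$ of $D$ has simple normal crossings, and put $\vol(V\setminus D)=\vol(K_W+B)$. Then $V\setminus D$ is {\it of log general type} if this number is positive.

\begin{theorem}[See Section \ref{sec:main}]\label{main}
Let $(X,D)$ be a Nevanlinna pair and $A$ an ample divisor on $X$. Then, for every irreducible subvariety $V\not\subset D$ of dimension $d\ge1$, the variety $V\setminus D$ is of log general type. Moreover
$$A^d\cdot V\le C\,\vol(V\setminus D)^d,$$
where $C$ is independent of $V$.
\end{theorem}

The case $d=1$ is the theorem of He and Ru. Algebraic hyperbolicity alone is expected to imply log general type, but to our knowledge this is open. When $D=0$, Nevanlinna pairs are the compact hyperbolic varieties, and the first assertion is a recent theorem of OpenAI \cite{OAI} (for smooth $V$) and Qin--Tian \cite{QT}. Lu--Zhang \cite{LZ} obtained positivity of $K_X+D$ when the strata of $D$ are also hyperbolic. The proofs in \cite{OAI,QT} start from a bound for the derivatives of all holomorphic discs. For Nevanlinna pairs there is no such bound, by Theorem \ref{kob} below. We use instead the following characterization.

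\begin{theorem}[See Section \ref{sec:par}]\label{par}
Let $X$ be a projective manifold of positive dimension with a K\"ahler form $\eta$, and let $D$ be a simple normal crossing divisor, possibly empty. The following statements are equivalent.
\begin{enumerate}[(a)]
\item $K_X+D$ is not big.
\item For every $f_0:\overline\bigtriangleup\to X\setminus D$ holomorphic near the closed unit disc, and every $\epsilon>0$, there are $(Y,\sigma,\xi)$ with $\bigtriangleup\subset Y$, a holomorphic map $f:Y\to X\setminus D$ with $\dist(f,f_0)<\epsilon$ on $\bigtriangleup$, and $R_j\to\infty$ such that
$$\inf_{2R_j\le r\le 3R_j}\frac{T_{f,\eta}(r)}{|\XX(r)|+\EE(r)+\log r}\longrightarrow\infty .$$
\end{enumerate}
\end{theorem}

In dimension two the necessary condition of Theorem \ref{main} is sufficient. Thus the hyperbolic imbedding in \cite[Theorem 1.3]{HR} is replaced by the weakest possible hypothesis.

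\begin{theorem}[See Section \ref{sec:surf}]\label{surf}
Let $D$ be an effective Cartier divisor on a projective surface $X$. The following statements are equivalent.
\begin{enumerate}[(a)]
\item $(X,D)$ is a Nevanlinna pair.
\item $X\setminus D$ is Brody hyperbolic and of log general type.
\item $X\setminus D$ and all its irreducible closed curves are of log general type.
\end{enumerate}
\end{theorem}

Here we rely on Guo--Hou--Xie \cite{GHX1,GHX2}, who proved the Green--Griffiths--Lang conjecture and the Second Main Theorem for entire curves on surfaces. What we add for (c)$\Rightarrow$(a) is the passage from discs to parabolic surfaces of arbitrary topology.

He and Ru conjectured that $X\setminus D$ is Kobayashi hyperbolic for every Nevanlinna pair. This is false, and for surfaces the opposite implication holds.

\begin{theorem}[See Section \ref{sec:kob}]\label{kob}
\begin{enumerate}[(a)]
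\item In every dimension $n\ge2$ there is a Nevanlinna pair $(X,D)$, with $X$ and $D$ smooth, such that $X\setminus D$ is not Kobayashi hyperbolic.
\item If $\dim X=2$ and $X\setminus D$ is Kobayashi hyperbolic, then $(X,D)$ is a Nevanlinna pair.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark}. We do not prove the converse of Theorem \ref{main} in dimension at least three. It would contain Lang's conjecture that a variety whose subvarieties are all of log general type is Brody hyperbolic.

\smallskip
\noindent{\bf Remark}. The idea of detecting the canonical class by the second variation at a maximizing disc is due to OpenAI \cite{OAI}. The use of the Green energy to prevent bubbling, and of a scalar curvature bound, comes from Qin--Tian \cite{QT}. We need a version for bordered surfaces with prescribed jets which omit a divisor, and we prove it in Section \ref{sec:max}.

\section{A maximum principle for holomorphic curves}\label{sec:max}

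\subsection{Notations}
In this section $X$ is a projective manifold of dimension $n$ with a K\"ahler form $\omega$, $D$ is a simple normal crossing divisor, and $U=X\setminus D$. Let $h$ be a smooth Hermitian metric on the bundle $T_X(-\log D)$ over $X$, with Chern connection $\nabla$. It is a complete metric on $U$, and its curvature lies between $-\kappa\omega\cdot\mathrm{Id}$ and $\kappa\omega\cdot\mathrm{Id}$ for some $\kappa>0$. We identify $\alpha=\frac{\sqrt{-1}}{2\pi}\sum\alpha_{j\bar l}\,dx_j\wedge d\bar x_l$ with the Hermitian form $\alpha(v)=\sum\alpha_{j\bar l}v_j\bar v_l$.

Let $M$ be a smooth affine curve and $z:M\to\C$ a finite morphism of degree $m$, with no critical value at $0$ or on the unit circle. Put $M(r)=\{|z|<r\}$ and $\Sigma=\overline{M(1)}$, and let $p_1,\dots,p_m$ be the zeros of $z$. We write $z_*u$ for the sum of a function $u$ over the fibers of $z$, and $\langle u\rangle_r$ for the mean of $z_*u$ on the circle of radius $r$. For $f:\Sigma\to U$ put
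$$T_\alpha(f)=\int_\Sigma\log|z|^{-2}\,f^*\alpha .$$
If $f^*\alpha=dd^cu$, Jensen's formula gives $T_\alpha(f)=\langle u\rangle_1-\langle u\rangle_0$.

Call a function {\it admissible} if it is continuous on $\Sigma$, holomorphic inside, and has boundary values in $W^{1,2}$. Equivalently, its derivative is in the Hardy space $H^2$. Admissible maps and sections are defined in local coordinates. Derivatives on $\partial\Sigma$ are radial limits, which exist almost everywhere and in $L^2$. Let $\FF$ be the space of admissible maps $\Sigma\to U$ with the uniform topology.

By \cite[Theorem 1.2]{For}, the graph of $f\in\FF$ has a Stein neighborhood in $M\times U$ which is fiberwise biholomorphic to an open subset of $M\times\C^n$ with convex fibers. We call it a {\it chart at $f$}. Closed real $(1,1)$-forms have global potentials on it. For an admissible section $v$ of $f^*T_U$ and small $t\in\C$, the chart defines $f+tv\in\FF$.

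We shall use the mean value inequality \cite[Lemma 4.3.1]{MS}: there is $\epsilon_0>0$ such that a holomorphic map $\phi:\bigtriangleup\to X$ of area less than $\epsilon_0$ has $|\phi'(0)|_\omega\le1$.

\subsection{Unitary frames}
For $f\in\FF$ let $g\ge0$ be the solution of $dd^cg=-f^*\omega$ with $g|_{\partial\Sigma}=0$. If $w$ is the pull-back by $f$ of a potential of $\omega$ on a chart, then $g=H[w]-w$, where $H$ denotes harmonic extension from $\partial\Sigma$. By the curvature bound,
\begin{equation}\label{sub}
|v|_h^2\,e^{-\kappa g}\ \text{ is subharmonic for each holomorphic section $v$ of }f^*T_U .
\end{equation}
With $P$ the Poisson kernel of the disc, put, for $|\zeta|=1$,
\begin{equation}\label{bal}
b(\zeta)=-\tfrac12\partial_r(z_*g)(\zeta)=\int_\Sigma P(z,\zeta)\,f^*\omega .
\end{equation}
Let $V_\zeta=\bigoplus_{z(y)=\zeta}T_{f(y)}U$, with the metric induced by $h$, and let $N=mn$.

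\begin{lemma}\label{frame}
For each $f\in\FF$ there are admissible sections $e_1,\dots,e_N$ of $f^*T_U$ with the following properties.
\begin{enumerate}[(a)]
\item They form an orthonormal basis of $V_\zeta$ for $|\zeta|=1$. In particular $\sum_i\alpha(e_i)=\tr_h\alpha$ at each point of $\partial\Sigma$, for every Hermitian form $\alpha$.
\item Let $\Psi\ge h^n$ be a smooth volume form on $U$. Let $d_\Psi(\zeta)$ be the Gram determinant of the $e_i$ in $V_\zeta$, multiplied by $\prod_{z(y)=\zeta}(\Psi/h^n)(f(y))$. Then
$$\log d_\Psi(0)\ge-T_{dd^c\log\Psi}(f)-c_0,$$
where $c_0$ depends only on $M$, $z$ and $n$.
\item $|\nabla_ze_i|_h\le C(1+b\circ z)$ almost everywhere on $\partial\Sigma$, with $C$ independent of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply the coordinate vector fields of a chart at $f$ by the elements of a basis of $\C[M]$ over $\C[z]$. This gives a basis of the admissible sections over the admissible functions on $\overline\bigtriangleup$. Its Gram matrix on the unit circle is positive definite with entries in $W^{1,2}$. By Wiener--Hopf factorization \cite{CG} it equals $a^*a$, where $a$ and $a^{-1}$ are admissible. Changing the basis by $a^{-1}$ gives (a). By construction
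\begin{equation}\label{det}
dd^c\log d_\Psi=z_*f^*(dd^c\log\Psi)+\tfrac n2[\text{branch divisor of }z].
\end{equation}
Since $d_\Psi\ge1$ on the unit circle, Jensen's formula gives (b).

On the circle write $z\nabla_ze_i=\sum_l\Gamma_{li}e_l$ in $V_\zeta$. The Gram matrix is constant along the circle, so $\Gamma$ is Hermitian. For $v=\sum c_ie_i$ with $c\in\C^N$ we have $\partial_r(z_*|v|_h^2)=2\langle\Gamma c,c\rangle$ there. By (\ref{sub}), $z_*(|v|^2_he^{-\kappa g})\le|c|^2$ on the disc, with equality on the circle. Hence $\Gamma\ge-\kappa b\cdot\mathrm{Id}$. On the other hand, (\ref{det}) with $\Psi=h^n$ gives $\log d_{h^n}\ge-n\kappa z_*g-C(1-|\zeta|)$ near the circle. Therefore $\tr\Gamma=\frac12\partial_r\log d_{h^n}\le n\kappa b+C$. The two bounds give $\|\Gamma\|\le C(1+b)$, which proves (c).
\end{proof}

\subsection{The maximum principle}
Fix $k\ge1$. For each $f$ choose a chart and a frame as above, and put $v_i=z^ke_i$. The maps $f+tv_i$ have the same $(k-1)$-jets as $f$ at the $p_j$. For a functional $\Lambda$ which is smooth along these families, define
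$$\LL\Lambda(f)=\sum_{i=1}^N\partial_t\partial_{\bar t}\,\Lambda(f+tv_i)\big|_{t=0}.$$
For a closed form $\alpha$, Jensen's formula and Lemma \ref{frame}(a) give
\begin{equation}\label{LT}
\LL T_\alpha(f)=\langle(\tr_h\alpha)\circ f\rangle_1 .
\end{equation}
We consider the area, the Green energy and the boundary energy,
$$\sA(f)=\int_\Sigma f^*\omega,\qquad \sQ(f)=\int_\Sigma g\,f^*\omega=\int_\Sigma dg\wedge d^cg,\qquad \sE(f)=\langle|f'|_h^2\rangle_1,$$
where $f'=df/dz$.

\begin{lemma}\label{compact}
Let $c>0$. There is $C_c$ such that $\|b\|_{L^2}^2\le C_c(1+\sE)$ whenever $\sA+\sQ\le c$. The set of $f\in\FF$ with $\sA+\sQ+\sE\le c$ and prescribed values at the $p_j$ is compact.
\end{lemma}

\begin{proof}
Fix a nowhere vanishing holomorphic vector field $\xi$ on $M$. Each $x\in M(1)$ is the center of a coordinate disc in $M(1)$ of radius comparable to $1-|z(x)|$. Let $a$ be the area of $f$ on the concentric disc of relative radius $\rho\le1/4$. By monotonicity of the Green function, $\sQ\ge a^2\log(1/(5\rho^2))$. So $a<\epsilon_0$ for some $\rho=\rho(c)$, and therefore $|df(\xi)|_\omega\le C_c/(1-|z|)$.

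The Green function of $\Sigma$ is at most $G(z(x),z(y))$, where $G$ is that of the disc. In $\int G(z(x),z)f^*\omega$, the region $G\le1$ contributes at most $\sA$. The remaining region contributes a bounded amount by the derivative estimate. Thus $g\le C_c$. Now (\ref{sub}), applied to $v=df(\xi)$, yields
\begin{equation}\label{holder}
\langle|df(\xi)|_h^2\rangle_r\le C_c\sE\quad(r<1),\qquad |df(\xi)|_h^2\le\frac{C_c\sE}{1-|z|}.
\end{equation}
We have $\|P(z,\cdot)\|_{L^2}\le(1-|z|)^{-1/2}$. Splitting (\ref{bal}) at $|z|=1-s$, with $s\le1/2$, we get $\|b\|_{L^2}\le s^{-1/2}\sA+C_cs^{1/2}\sE$. The choice $s=1/(2+\sE)$ proves the first assertion.

If $\sE$ is also bounded, then (\ref{holder}) makes the maps uniformly H\"older continuous for the complete metric $h$. Every component of $\Sigma$ contains some $p_j$. So a subsequence converges uniformly to a map into $U$. The limit is admissible, and $\sA$, $\sQ$, $\sE$ are lower semicontinuous by Fatou's lemma and weak convergence in $W^{1,2}(\partial\Sigma)$.
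\end{proof}

\begin{lemma}\label{levi}
We have $\LL(\sA+\sQ)\le C(1+\sA)$. If $\sA+\sQ\le c$, then $\LL\sE\le C_c(1+\sE)$.
\end{lemma}

\begin{proof}
Write $\omega(v)=h(Sv,v)$, where $S$ is a smooth endomorphism of $T_X(-\log D)$ over $X$. By Stokes' formula and Lemma \ref{frame}(a),
\begin{align*}
\LL\sA&=\sum_i\int_\Sigma dd^c\big(\omega(v_i)\big)=\operatorname{Re}\sum_i\big\langle z\partial_z\,\omega(v_i)\big\rangle_1\\
&=\operatorname{Re}\big\langle z\partial_z(\tr S\circ f)\big\rangle_1+\operatorname{Re}\sum_i\big\langle h(Sz\nabla_zv_i,v_i)\big\rangle_1 .
\end{align*}
The first term equals $\int_\Sigma f^*dd^c\tr S\le C\sA$. The second is at most $C(1+\sA)$ by Lemma \ref{frame}(c), because the mean of $b$ is $\sA$.

Next consider $f+tv$ with $v=v_i$, and denote derivatives by subscripts. The functions $g_t$ and $g_{t\bar t}$ vanish on $\partial\Sigma$. Hence, with $d\lambda$ the Lebesgue measure in $z$,
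$$\sQ_{t\bar t}=2\int_\Sigma g_{t\bar t}\,f^*\omega+\frac2\pi\int_\Sigma|g_{t\bar z}|^2d\lambda,\qquad g_{t\bar t}=H[\omega(v)]-\omega(v).$$
We have $\bar\partial w_t=\bar\partial H[w_t]-\bar\partial g_t$. The two forms on the right are orthogonal in $L^2$, since the first is antiholomorphic and $g_t|_{\partial\Sigma}=0$. Also $|w_{t\bar z}|^2\le w_{t\bar t}w_{z\bar z}$, because $\omega\ge0$. It follows that $\frac1\pi\int|g_{t\bar z}|^2d\lambda\le\int\omega(v)f^*\omega$. Thus
$$\sQ_{t\bar t}\le2\int_\Sigma H[\omega(v)]\,f^*\omega\le C\sA .$$

Finally, on $\partial\Sigma$ we have $\partial_t\partial_{\bar t}|f'|_h^2\le|\nabla_tf'|_h^2+C|f'|_h^2$. The difference $\nabla_tf'-\nabla_zv$ is the torsion of $\nabla$ evaluated on $(v,f')$. Since $T_X(-\log D)$ is closed under brackets, the torsion is a smooth tensor on this bundle over $X$, so it is bounded. Hence $\LL\sE\le C(1+\sE+\|b\|^2_{L^2})$, and Lemma \ref{compact} finishes the proof.
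\end{proof}

\begin{proposition}\label{max}
Let $\FF_0$ be an open and closed subset of the set of maps in $\FF$ with prescribed $(k-1)$-jets at $p_1,\dots,p_m$. Let $\Lambda:\FF_0\to\mathbb R$ be bounded above, continuous on sets of bounded area, and smooth along the families $f+tv_i$. Then for each $f_1\in\FF_0$ there is $f\in\FF_0$ with
$$\Lambda(f)\ge\Lambda(f_1)-1\quad\text{and}\quad\LL\Lambda(f)\le1 .$$
\end{proposition}

\begin{proof}
By Lemma \ref{compact}, for $\delta_1,\delta_2>0$ the functional
$$\Lambda-\delta_1\log(1+\sA+\sQ)-\delta_2\log(1+\sE)$$
attains its maximum on $\FF_0$ at some $f$. Take the $\delta_i$ so small that both subtracted terms are at most $1/2$ at $f_1$. Then $\Lambda(f)\ge\Lambda(f_1)-1$, and $(\sA+\sQ)(f)\le c$, where $c$ depends on $\delta_1$ but not on $\delta_2$. Since $\LL\log u\le\LL u/u$, maximality and Lemma \ref{levi} give $\LL\Lambda(f)\le\delta_1C+\delta_2C_c$. Choose first $\delta_1$ and then $\delta_2$.
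\end{proof}

\section{Nevanlinna pair and logarithmic general type}

In Sections \ref{sec:metric} and \ref{sec:area}, $X$ is a projective manifold of dimension $n\ge1$, $D$ is a simple normal crossing divisor, $U=X\setminus D$, and {\it $K_X+D$ is not big}. We fix an ample divisor $A$ and a K\"ahler form $\eta\in c_1(A)$. Distances and areas in $X$ refer to $\eta$.

\subsection{Metrics of small volume}\label{sec:metric}

\begin{lemma}\label{metric}
Let $\nu$ be a probability measure with bounded density and compact support in $U$, and let $\ell>0$. There are a birational morphism $\mu:X'\to X$ from a projective manifold, with $D'=\mu^{-1}(D)$ a simple normal crossing divisor, a smooth metric $h$ on $T_{X'}(-\log D')$, a smooth volume form $\Psi\ge h^n$ on $X'\setminus D'$, and a number $\tau>0$ bounded independently of $\ell$, such that:
\begin{enumerate}[(a)]
\item $\Theta=dd^c\log\Psi+\tau\mu^*\eta$ extends smoothly to $X'$, represents a big $\mathbb Q$-divisor, and satisfies $\tr_h\Theta\le1$;
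\item $\int\log(\Psi/\mu^*\eta^n)\,d\nu\le-\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a rational $\tau$ slightly larger than $\inf\{t\ge0:K_X+D+tA\text{ is big}\}$. By continuity of the volume, $\delta=\vol(K_X+D+\tau A)$ is positive and as small as we wish. The divisor $D+\tau A$ is $\mathbb Q$-linearly equivalent to a klt boundary, so $K_X+D+\tau A$ has a log canonical model \cite[Theorem 1.2]{BCHM}. Let $X'$ be a common log resolution, and let $P$ be the pull-back of the ample log canonical class of the model. The divisor
$$Q=K_{X'}+D'+\tau\mu^*A$$
is the sum of $P$ and an effective divisor which is exceptional over the model. Hence $Q$ is big and $Q\cdot P^{n-1}=P^n=\delta$. Choose an ample $\mathbb Q$-divisor $L$ near $P$, and a small rational $\lambda>0$, with $L^n\le2\delta$ and $(Q+\lambda D')\cdot L^{n-1}\le2L^n$. In what follows $C$ is independent of $\delta$.

Take a smooth positive volume form $\Omega\ge\mu^*\eta^n$ on $X'$ with $\int\Omega\le2\int\eta^n$. By Yau's theorem \cite{Yau}, there is a K\"ahler form $\omega_0\in c_1(L)$ with $\omega_0^n=c\,\Omega$, where $c\le C\delta$. Choose a metric on $\mathcal O(D')$ whose canonical section $s$ has $|s|\le1$ everywhere and $|s|=1$ over the support of $\nu$. The form
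$$\Theta_0=dd^c\log(\Omega|s|^{-2-2\lambda})+\tau\mu^*\eta$$
extends smoothly across $D'$ and represents $Q+\lambda D'$. So the mean of $\tr_{\omega_0}\Theta_0$ lies in $(0,2n]$. Since this mean is positive, the Kazdan--Warner equation
$$\tr_{\omega_0}(\Theta_0+n\,dd^c\varphi)=e^\varphi$$
has a smooth solution \cite{KW}, and $\int e^\varphi\Omega\le C$. Put $\omega_1=e^\varphi\omega_0$ and $\Psi=\omega_1^n|s|^{-2-2\lambda}$. Then $\Theta=\Theta_0+n\,dd^c\varphi$ and $\tr_{\omega_1}\Theta=1$. By concavity of the logarithm,
$$\int\log\frac{\Psi}{\mu^*\eta^n}\,d\nu\le\log c+n\log\int e^\varphi d\nu+\log\int\frac{\Omega}{\mu^*\eta^n}\,d\nu\le\log\delta+C .$$
This gives (b) for small $\delta$.

Let $h_0$ be a smooth metric on $T_{X'}(-\log D')$, so large that $h_0\ge\omega_1$ and $\tr_{h_0}\Theta\le1$. As $\lambda>0$, we have $h_0^n\le\Psi$ on a neighborhood of $D'$. Let $0\le\psi\le1$ be smooth, equal to $0$ near $D'$ and to $1$ outside that neighborhood. Define $h$ through the dual metrics by $h^*=\psi\,\omega_1^*+(1-\psi)h_0^*$. Then $\tr_h\Theta\le1$. Also $h\le h_0$, and $h=\omega_1$ where $\psi=1$. Hence $h^n\le\Psi$.
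\end{proof}

\subsection{Curves of large area}\label{sec:area}
We keep the notations $M,z,\Sigma,p_j,\FF$ of Section \ref{sec:max}.

\begin{proposition}\label{unb}
Let $f_0\in\FF$ be holomorphic near $\Sigma$, and let $k\ge1$. Let $\mathcal J$ be a small neighborhood of the $(k-1)$-jet of $f_0$ along $\{p_1,\dots,p_m\}$. Let $\GG\ni f_0$ be open and closed in the set of maps in $\FF$ with jet in $\mathcal J$. Denote by $a_j(f)\in\C^n$ the $k$-th Taylor coefficient of $f$ at $p_j$, with respect to $z$ and to fixed coordinates near $f_0(p_j)$. Then $J(f)=\sum_j|a_j(f)|^2$ is unbounded on $\GG$.
\end{proposition}

\begin{proof}
Suppose that $J$ is bounded. In a chart at $f_0$, the maps $f_s=f_0+s$ lie in $\GG$ for $s$ in a small ball of $\C^n$. Let $\nu$ be the distribution of $f_s(y)$, where $s$ is uniform in this ball and $y\in\partial\Sigma$ has distribution $\frac1m\langle\cdot\rangle_1$. Apply Lemma \ref{metric} with $\ell$ large. In what follows $C$ is independent of $\ell$.

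For almost every $s$, the curve $f_s$ misses the set of codimension at least two over which $\mu$ is not an isomorphism. We then regard it as a map to $U'=X'\setminus D'$. For maps $f$ to $U'$ put
$$W(f)=T_\Theta(f)+\big\langle\log(\Psi/\mu^*\eta^n)\circ f\big\rangle_0 .$$
Jensen's formula gives
$$W(f_s)=T_{dd^c\log\eta^n+\tau\eta}(f_s)+\big\langle\log(\Psi/\mu^*\eta^n)\circ f_s\big\rangle_1 .$$
By Lemma \ref{metric}(b), $W(f_s)\le C-\ell$ for a set of $s$ of positive measure. Since $\Theta$ represents a big divisor, there is a quasi-plurisubharmonic $u\le0$, finite outside a divisor, with $\Theta+dd^cu\ge0$. Fix $s$ in the above set such that $u(f_s(p_j))$ is finite for all $j$.

Let $\FF_0$ consist of the admissible $f:\Sigma\to U'$ with $\mu\circ f\in\GG$ and with the same $(k-1)$-jets as $f_s$ at the $p_j$. On $\FF_0$ the difference $W-T_\Theta$ is constant, and $T_\Theta(f)\ge\langle u\circ f_s\rangle_0$. So $\Lambda(f)=J(\mu\circ f)-W(f)$ is bounded above. It is continuous by Jensen's formula in a chart. We apply Proposition \ref{max} on $(X',D',h)$. By (\ref{LT}) we have $\LL W\le m$. We thus obtain $f\in\FF_0$ with
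\begin{equation}\label{two}
W(f)\le C-\ell,\qquad \sum_{i=1}^N\sum_{j=1}^m|d\mu(e_i(p_j))|^2=\LL J\le m+1 .
\end{equation}
Here we used $a_j(\mu\circ(f+tz^ke_i))=a_j(\mu\circ f)+t\,d\mu(e_i(p_j))$.

Consider the $N$ vectors $(d\mu(e_i(p_j)))_j$ in $\bigoplus_jT_{\mu(f(p_j))}X$. By Lemma \ref{frame}(b) and $\Theta\ge dd^c\log\Psi$, their Gram determinant for $\eta$ is at least $e^{-W(f)-c_0}\ge e^{\ell-C}$. For large $\ell$ this contradicts the second inequality in (\ref{two}).
\end{proof}

\begin{proposition}\label{area}
Let $z:M\to\C$ be finite and unramified over $0$, and let $0<r_1<r_2<r_3$. Let $f_0$ be a holomorphic map from a neighborhood of $\overline{M(r_3)}$ to $U$. There are holomorphic maps $f$ from a neighborhood of $\overline{M(r_3)}$ to $U$ which are arbitrarily close to $f_0$ on $M(r_1)$ and have arbitrarily large area on $M(r_2)$.
\end{proposition}

\begin{proof}
It suffices to obtain area at least $\epsilon_0$ on $\{r_1<|z|<r_2\}$, where $\epsilon_0$ is the constant of the mean value inequality on $X$. Indeed, we may then repeat this step on any number of disjoint thin rings, going outwards. Each time we approximate so closely that the earlier rings keep area greater than $\epsilon_0/2$.

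Increase $r_3$ slightly and rescale $z$, so that $r_3=1$ and the unit circle contains no critical value. Fix $r\in(r_1,r_2)$ and a small $\epsilon>0$. Suppose that every $f\in\FF$ with $\dist(f,f_0)\le\epsilon$ on $M(r)$ has area less than $\epsilon_0$ on the ring. These maps form a normal family of maps to $X$ on $M(r)$ and on the ring, hence on $M(r_2)$.

By normality and the identity theorem, there are $k$ and a neighborhood $\mathcal J$ of the $(k-1)$-jet of $f_0$ with the following property: every member of the family with jet in $\mathcal J$ satisfies $\dist(f,f_0)\le\epsilon/2$ on $M(r)$. The set $\GG$ of these members is therefore open and closed among the maps with jet in $\mathcal J$. But $J$ is bounded on $\GG$ by Cauchy's estimates. This contradicts Proposition \ref{unb}.
\end{proof}

\subsection{Construction of the parabolic curve}\label{sec:par}
Call $(M,\sigma,\xi,R)$ a {\it stage} if it has the following properties.
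\begin{itemize}
\item $M$ is a smooth affine curve and $\xi$ is a nowhere vanishing holomorphic vector field on $M$.
\item $\log\sigma$ is harmonic except at one point $p$, where it equals $\log|\zeta|$ in a local coordinate $\zeta$, and it tends logarithmically to $+\infty$ at each puncture.
\item $R\ge1$ exceeds all critical values of $\sigma$.
\end{itemize}
We put $W=\{\sigma<5R\}$.

\begin{lemma}\label{ext}
Given a stage and a holomorphic map $f$ from a neighborhood of $\overline W$ to $U$, there is $(M',\sigma',\xi')$ with the first two properties above, and a holomorphic map $\phi:M'\to U$, such that $M'$ contains a neighborhood of $\overline W$ as an open subset, and $\sigma'/\sigma$, $\xi'$, $\phi$ are arbitrarily close to $1$, $\xi$, $f$ on $\overline W$.
\end{lemma}

\begin{proof}
Take $R'>5R$ such that $f$ is holomorphic near the closure of $B=\{\sigma<R'\}$. The sublevel sets of $\sigma$ are Runge domains in $M$. A holomorphic map from a Runge domain in an affine variety to a quasi-projective manifold is a locally uniform limit of Nash algebraic maps \cite[Theorem 1.1]{DLS}. Normalize the projective closure of the graph of such an approximation of $f$. We get a compact Riemann surface $Z$ containing a neighborhood of $\overline B$, and $\phi:Z\to X$ close to $f$ on $\overline B$.

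Let $G(x,y)\sim\log|x-y|$ be a Green kernel of $Z$. For a probability measure $\nu$ put $u_\nu(x)=G(x,p)-\int G(x,y)d\nu(y)$. Let $\nu$ be the harmonic measure of $B$ at $p$. Then $u_\nu=\log\sigma-c$ on $B$ for a constant $c$. Approximate $\nu$ weakly by a finitely supported probability measure $\nu'$ on $Z\setminus B$ which charges every point of $\phi^{-1}(D)$ and every component of $\partial B$. Put $M'=Z\setminus\operatorname{supp}\nu'$ and $\log\sigma'=u_{\nu'}+c$. Then $\sigma'/\sigma$ is close to $1$ on $\overline W$.

Every component of $Z\setminus\overline W$ contains a puncture, so $\overline W$ is Runge in $M'$. Since $T_{M'}$ is trivial, Runge's theorem for nowhere vanishing functions provides $\xi'$.
\end{proof}

\noindent{\it Proof of Theorem \ref{par}}. Assume (a). We construct stages $(M_j,\sigma_j,\xi_j,R_j)$ and holomorphic maps $f_j$ from neighborhoods of $\overline{W_j}$ to $U$. We start with $M_0=\C$, $\sigma_0=5|\zeta|$, $\xi_0=\partial_\zeta$, $R_0=1$ and the given $f_0$.

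Given stage $j-1$, Lemma \ref{ext} produces $M_j,\sigma_j,\xi_j$ and $\phi:M_j\to U$. Choose a finite $z:M_j\to\C$ unramified over $0$. Then choose in turn $r_1<r_2$, a number $R_j\ge6R_{j-1}$ beyond the critical values of $\sigma_j$, and $r_3$, such that
$$\overline{W_{j-1}}\subset M_j(r_1),\qquad M_j(r_2)\subset\{\sigma_j<R_j\},\qquad\overline{W_j}\subset M_j(r_3).$$
Recall from the proof of \cite[Lemma 2.10]{HR} that, on any parabolic surface and for regular values $t$,
\begin{equation}\label{euler}
\chi(B(t))=\#\{\sigma=0\}-n_\sigma(t),
\end{equation}
where $n_\sigma(t)$ is the number of zeros of $\partial\log\sigma$ in $B(t)$, counted with multiplicity. Moreover $d\sigma_j(\xi_j)$ does not vanish on $\{\sigma_j\ge R_j\}$. Hence there is a constant $C_j$ such that
$$|\XX(r)|+\EE(r)+\log r\le C_j\qquad(2R_j\le r\le3R_j)$$
for every $(Y,\sigma,\xi)$ with $W_j\subset Y$ such that $(\sigma/\sigma_j,\xi)$ is close enough to $(1,\xi_j)$ on $W_j$ and $\sigma\ge4R_j$ outside $W_j$. Only now do we choose $f_j$. By Proposition \ref{area} it can be taken close to $\phi$ on $\overline{W_{j-1}}$, with area greater than $jC_j$ on $\{\sigma_j<R_j\}$.

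Let $Y=\bigcup_jW_j$, an increasing union. If the errors decrease fast enough, then $\sigma_j,\xi_j,f_j$ converge locally uniformly on $Y$ to $\sigma,\xi,f$, where $\xi$ has no zero, $f(Y)\subset U$, and $\dist(f,f_0)<\epsilon$ on $W_0=\bigtriangleup$. We also keep the closeness and the strict area inequality required at each stage. For $i>j$, the function $\log\sigma_i$ is harmonic on $M_i\setminus W_j$ and tends to $+\infty$ at the punctures. So $\sigma_i\ge\min_{\partial W_j}\sigma_i\ge4R_j$ there. Hence $\sigma\ge4R_j$ outside $W_j$, and $(Y,\sigma)$ is parabolic.

Since $\{\sigma_j<R_j\}\subset B(3R_j/2)$, we get $T_{f,\eta}(r)\ge jC_j\log\frac43$ for $r\ge2R_j$. This proves (b).

Conversely, suppose that $K_X+D$ is big. Then there is a nonzero logarithmic jet differential vanishing on an ample divisor (Demailly's theorem, see \cite[Theorem 1.7]{CDDR}). Choose $f_0$ on which it does not vanish identically. The same then holds for $f$ close to $f_0$. By \cite[Theorem 3.2(b)]{HR}, such an $f:Y\to U$ satisfies $T_{f,\eta}(r)\leqexc O(|\XX(r)|+\EE(r)+\log r)$. So (b) fails. \qed

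\subsection{Proof of the main theorem}\label{sec:main}
\mbox{}

\noindent{\it Proof of Theorem \ref{main}}. Let $\rho:W\to V$ and $B$ be as in the introduction, and suppose that $K_W+B$ is not big. Write $l\rho^*A\sim A_W+F$ with $A_W$ ample and $F$ effective. Apply Theorem \ref{par} to a constant disc outside $B\cup F$. We get $f:Y\to W\setminus B$ with $f(Y)\not\subset F$. By the First Main Theorem, $T_{f,A_W}\le lT_{\rho\circ f,A}+O(1)$. The map $\rho\circ f$ omits $D$, so it violates (\ref{np}) on $[2R_j,3R_j]$ for all large $j$. These intervals have infinite total measure, a contradiction. Hence $v=\vol(K_W+B)>0$.

By \cite[Theorem 1.3]{HMX} there is $q=q(d)$ such that $|q(K_W+B)|$ defines a birational map. After blowing up $W$, its moving part $H$ is free and big. For a small ample $\mathbb Q$-divisor $A'$ put $L=K_W+B+A'+(2d+1)H$. By \cite{BCHM} we can run a minimal model program ending with a model on which $L$ is nef. Extremal rays have length at most $2d$, so every step is $H$-trivial. Thus $H$ descends, and neither $L\cdot H^{d-1}$ nor $\vol(L+H)$ changes. On the last model $L\cdot H^{d-1}\le(L+H)^d=\vol(L+H)$. Letting $A'\to0$, we obtain
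$$(K_W+B+(2d+1)H)\cdot H^{d-1}\le(1+(2d+2)q)^d\,v .$$

The intersection of $d-1$ general members of $|H|$ is a smooth irreducible curve, of genus $g$ say, which meets $B$ transversally in $s$ points. We have
$$0<2g-2+s=(K_W+B+(d-1)H)\cdot H^{d-1}\le Cv .$$
Since $s+\max\{0,2g-2\}\le3(2g-2+s)$, inequality (\ref{alg}) gives $\rho^*A\cdot H^{d-1}\le Cv$. The Khovanskii--Teissier inequality and $H^d\ge1$ now give $A^d\cdot V\le(\rho^*A\cdot H^{d-1})^d\le(Cv)^d$. \qed

\section{The surface case}\label{sec:surf}
We use the following result of Guo, Hou and Xie. Part (a) is contained in \cite[Theorem 1.2]{GHX1}. Part (b) is the case without marked points of the estimate in \cite[\S21.3]{GHX1}, restated in \cite[\S1.3]{GHX2}.

\begin{theorem}[\cite{GHX1}]\label{ghx}
Let $X$ be a smooth projective surface with a K\"ahler form $\omega$, and let $D$ be a simple normal crossing divisor with $K_X+D$ big. There is a reduced divisor $Z\supset D$ with the following properties.
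\begin{enumerate}[(a)]
\item Every nonconstant entire curve in $X\setminus D$ lies in $Z$.
\item For each compact $K\subset X\setminus Z$ and $\epsilon>0$ there is $C$ such that every holomorphic $\phi:\overline\bigtriangleup\to X\setminus D$ satisfies
$$\int_{\phi^{-1}(K)}\phi^*\omega\le\epsilon\int_\bigtriangleup\phi^*\omega+C\big(1+\operatorname{length}(\phi|_{\partial\bigtriangleup})\big).$$
\end{enumerate}
\end{theorem}

From it we deduce a Second Main Theorem on all parabolic surfaces. As in \cite[Proposition 4.4]{GHX1}, the intersections with $Z-D$ enter with coefficient close to one, so that they cancel against the corresponding part of $K_X+Z$. As in \cite{BB}, we use the hyperbolic metric of the punctured source.

\begin{theorem}\label{smt}
In the setting of Theorem \ref{ghx}, after enlarging $Z$, there is $c>0$ such that, for every parabolic $Y$ and every nonconstant holomorphic $f:Y\to X$ with $f(Y)\not\subset Z$,
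$$c\,T_{f,\omega}(r)\leqexc\overline N_f(r,D)-\XX(r)+O(1).$$
\end{theorem}

\begin{proof}
Properties (a) and (b) persist if we enlarge $Z$, or if we blow up points of $Z$ and take reduced preimages of $D$ and $Z$. So we may assume that $Z$ has simple normal crossings, and that $K_X+D\sim_{\mathbb Q}A+F$ with $A$ ample and $F$ effective and supported in $Z$. Imbed $X$ in $\mathbb P^q$ and add $2q+1$ general hyperplane sections to $Z$. Then $X\setminus Z$ is hyperbolically imbedded in $X$ \cite{Green}. Also each component $Z_i$ of $Z$ becomes a hyperbolic curve $Z_i^\circ$ when the nodes of $Z$ are removed. Take $\omega\in c_1(A)$, and fix $\epsilon>0$ such that
\begin{equation}\label{eps}
(\tfrac12-\epsilon)A-2\epsilon(Z-D)\ \text{ is ample.}
\end{equation}
For a hyperbolic Riemann surface $R$, let $a_R$ be its area form of curvature $-1$ divided by $2\pi$. If $R$ is an algebraic curve, $\int a_R=-\chi(R)$.

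\smallskip
{\it Step 1: two inequalities for discs.} There is a smooth form $\theta\in c_1(K_X+Z)$ with $\theta\le(1+\epsilon)a_{Z_i^\circ}$ on each $Z_i^\circ$. To see this, note that $(K_X+Z)\cdot Z_i=\int a_{Z_i^\circ}$. So, for any representative $\theta_0$, there are smooth $\varphi_i$ on $Z_i$ with $\theta_0+dd^c\varphi_i\le(1+\frac\epsilon2)a_{Z_i^\circ}$. Let $\psi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. In a coordinate $x$ on $Z_i$ at a node, $dd^c\psi(l^{-1}\log\log|x|^{-2})=O(l^{-1})a_{Z_i^\circ}$. Adding multiples of such functions, we make the $\varphi_i$ vanish at the nodes at a cost of at most $\frac\epsilon2a_{Z_i^\circ}$. They then extend to a smooth $\varphi$ on $X$, and we take $\theta=\theta_0+dd^c\varphi$.

We claim that there are a compact $K\subset X\setminus Z$, $\rho<1$ and $C_1$ such that every holomorphic $\phi:\bigtriangleup\to X\setminus Z$ satisfies
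\begin{equation}\label{d1}
\frac{\phi^*\theta}{a_\bigtriangleup}(0)\le1+2\epsilon+C_1\int_{\bigtriangleup(\rho)}\phi^*(1_K\omega).
\end{equation}
Otherwise, take counterexamples with $K$ exhausting $X\setminus Z$, $\rho\to1$ and $C_1\to\infty$. By hyperbolic imbedding a subsequence converges to some $\phi:\bigtriangleup\to X$ with $\phi^*\theta\ge(1+2\epsilon)a_\bigtriangleup$ at $0$. The limit has no area outside $Z$, so it maps into some $Z_i$, and into $Z_i^\circ$ by Hurwitz's theorem. This contradicts the Schwarz lemma.

Next, for every $\epsilon'>0$ there is $C'$ such that every holomorphic $\phi:\bigtriangleup\to X\setminus D$ satisfies
\begin{equation}\label{d2}
\int_{\bigtriangleup(1/4)}\phi^*(1_K\omega)\le\epsilon'\int_{\bigtriangleup(1/2)}\phi^*\omega+C' .
\end{equation}
This follows from Theorem \ref{ghx}(b). Indeed, by the Cauchy--Schwarz inequality, some circle of radius in $[\frac14,\frac12]$ has image of length at most $C(\int_{\bigtriangleup(1/2)}\phi^*\omega)^{1/2}$.

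\smallskip
{\it Step 2: averaging.} Let $f:R\to X$ be holomorphic with $f(R)\not\subset Z$. Suppose that $R\setminus f^{-1}(D)$ is hyperbolic. Let $a_D$ and $a_Z$ be the area forms of $R\setminus f^{-1}(D)$ and $R\setminus f^{-1}(Z)$. Let $w$ be the minimum of a positive harmonic function and a positive constant on $R$. For a measure $\beta$ put $I(\beta,s)=\int_{w\ge s}w\,\beta$. We claim that
\begin{equation}\label{avg}
I(f^*\theta,s)\le(1+2\epsilon)I(a_Z,s)+\epsilon I(f^*\omega,0)+C_2I(a_D,s/C_2),
\end{equation}
where $C_2\ge1$ is independent of $R,f,w,s$.

On a hyperbolic surface with area form $a$, let $\pi_y$ be a universal covering by $\bigtriangleup$ with $\pi_y(0)=y$. For $\beta\ge0$ put $\beta_\rho(y)=\int_{\bigtriangleup(\rho)}\pi_y^*\beta$. This operator has a symmetric kernel of total mass $v_\rho=\int_{\bigtriangleup(\rho)}a_\bigtriangleup$. Fubini's theorem and Harnack's inequality give, with $H=\frac{1+\rho}{1-\rho}$,
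$$v_\rho H^{-1}I(\beta,Hs)\le I(\beta_\rho\,a,s)\le v_\rho H\,I(\beta,s/H).$$
Apply (\ref{d1}) to $f\circ\pi_y$ on $R\setminus f^{-1}(Z)$, and (\ref{d2}) to $f\circ\pi_y$ on $R\setminus f^{-1}(D)$, and integrate in $y$. We get
\begin{align*}
I(f^*\theta,s)&\le(1+2\epsilon)I(a_Z,s)+C_1v_\rho H\,I(f^*(1_K\omega),s/H),\\
I(f^*(1_K\omega),s)&\le C\epsilon'I(f^*\omega,0)+CC'I(a_D,s/2),
\end{align*}
with an absolute constant $C$. A small $\epsilon'$ gives (\ref{avg}).

Let $R$ be compact of genus $g$ and $f$ nonconstant. Then $R\setminus f^{-1}(D)$ is hyperbolic by Theorem \ref{ghx}(a). Take $w=1$ and use $\int a_Z\le\int a_D+\deg f^*(Z-D)$. From (\ref{avg}), (\ref{eps}) and $\deg f^*F\ge0$ we obtain
\begin{equation}\label{cpt}
\deg f^*A\le C_3\big(2g-2+\#f^{-1}(D)\big),\qquad C_3=2(1+2\epsilon+C_2).
\end{equation}

\smallskip
{\it Step 3: parabolic discs.} Now let $f:Y\to X$ be as in the statement, and let $r$ be a large regular value of $\sigma$. Take $R=B(r)\setminus\{\sigma=0\}$, $G=\log(r/\sigma)$ and $w=\min\{G,\log r\}$. Then $I(f^*\alpha,0)=T_{f,\alpha}(r)$. We claim that, for $E=D$ or $E=Z$, and $0<s\le1$,
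\begin{equation}\label{gb}
I(a_E,s)\le\overline N_f(r,E)-\XX(r)+O\big(\log r+\log(1/s)\big).
\end{equation}
The form $a_0=-2dd^c\log G$ is locally the pull-back of the area form of a half-plane. By the Schwarz lemma $u=\log(a_E/a_0)\ge0$. Comparison with a collar of $S(r)$, and with punctured discs around the zeros of $\sigma$, shows that $u\to0$ at $S(r)$ and at these zeros. As currents on $B(r)$,
$$dd^cu=a_E-a_0-[R\cap f^{-1}(E)]-[\text{zeros of }\partial\log\sigma].$$
Apply the Green--Jensen formula between the radii $1$ and $r$. Using $u\ge0$ and (\ref{euler}), we get
$$I(a_E-a_0,0)\le\overline N_f(r,E)-\XX(r)+O(\log r).$$
Since $a_E\ge a_0$ and $I(a_0,s)=2\varsigma\int_s^\infty\min\{x,\log r\}x^{-2}dx$, this proves (\ref{gb}).

Take $s=(1+\int_{B(r)}f^*\omega)^{-1}$. Then $I(f^*\theta,s)=T_{f,\theta}(r)+O(1)$. By the calculus lemma, $\log(1/s)\leqexc O(\log r+\log^+T_{f,\omega}(r))$. The First Main Theorem gives $\overline N_f(r,Z)\le\overline N_f(r,D)+T_{f,Z-D}(r)+O(1)$ and $T_{f,F}(r)\ge O(1)$. Combining these with (\ref{eps}), (\ref{avg}) and (\ref{gb}), we get
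\begin{equation}\label{almost}
T_{f,\omega}(r)\leqexc2C_3\big(\overline N_f(r,D)-\XX(r)\big)+O(\log r).
\end{equation}

\smallskip
{\it Step 4: the term $O(\log r)$.} By (\ref{euler}), the integer $e(t)=\#(B(t)\cap f^{-1}(D))-\chi(B(t))$ is nondecreasing. If $e(t)\to\infty$, then $\log r=o(\overline N_f(r,D)-\XX(r))$, and (\ref{almost}) proves the theorem.

Otherwise $\log\sigma$ has finitely many critical points. Then $Y$ has finitely many ends, and each is a half-infinite flat cylinder. So $Y$ is a compact Riemann surface $R$ minus a finite set. By (\ref{almost}), $f$ has finite area, so it extends holomorphically to $R$. Now (\ref{cpt}) gives $\deg f^*A\le C_3\lim e(t)$. Hence $T_{f,\omega}(r)\le C_3(\overline N_f(r,D)-\XX(r))+O(1)$.
\end{proof}

\noindent{\it Proof of Theorem \ref{surf}}. A Nevanlinna pair has Brody hyperbolic complement \cite[\S1]{HR}, so (a)$\Rightarrow$(b) follows from Theorem \ref{main}. The implication (b)$\Rightarrow$(c) follows from uniformization.

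Assume (c), and apply Theorem \ref{smt} on a log resolution of $(X,D)$. This gives (\ref{np}), for a small multiple of a positive form, unless $f$ is constant or maps into one of finitely many irreducible curves $\Gamma\not\subset D$. For constant maps (\ref{np}) holds because $-\XX(r)+2\varsigma\log r+\EE(r)$ is bounded below \cite[Lemma 2.10]{HR}. A nonconstant map to $\Gamma$ lifts to the normalization. By (c), the complement of the preimage of $D$ is hyperbolically imbedded in this curve, so \cite[Theorem 1.3]{HR} applies. We take the smallest of the finitely many constants. \qed

\section{Nevanlinna pair and Kobayashi hyperbolicity}\label{sec:kob}
Removing a set of codimension two does not change the Kobayashi pseudo-distance. This is the mechanism behind Green's example of a Brody hyperbolic surface which is not Kobayashi hyperbolic (see \cite{Kob}), and we use it in the same way.

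\medskip
\noindent{\it Proof of Theorem \ref{kob}}. (a) Let $R$ be a compact curve of genus two. Let $X_1$ be the blow-up of $R\times R$ at a point, with exceptional curve $E$. Let $X$ be the blow-up of $X_1$ at three points of $E$, and let $D$ be the sum of the three new exceptional curves. Thus $X\setminus D$ is $X_1$ minus three points.

Let $\pi:X\to R\times R$ be the projection and $A$ an ample divisor on $R\times R$. There are $l$ and an effective $\pi$-exceptional divisor $F$ such that $A'=l\pi^*A-F$ is ample. Let $f:Y\to X$ with $f(Y)\not\subset D$. If $f(Y)$ is not in the exceptional locus, then $T_{f,A'}\le lT_{\pi\circ f,A}+O(1)$, and (\ref{np}) follows from \cite[Theorem 1.3]{HR} for the compact hyperbolic surface $R\times R$. Otherwise $f$ maps into the strict transform of $E$, a rational curve meeting $D$ in three points, and the same theorem applies to this curve. So $(X,D)$ is a Nevanlinna pair.

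Take coordinates $(u,w)$ on $X_1$, with $u\in\C$, in which the blow-down is $(u,w)\mapsto(uw,w)$ and $E=\{w=0\}$. For $w_j\ne0$ tending to zero fast enough, the discs $\{(u,w_j):|u|<j\}$ lie in $X_1\setminus E\subset X\setminus D$. Hence the Kobayashi pseudo-distance of $X\setminus D$ vanishes between any two of its points of the form $(u,0)$.

For $n>2$ take $(X\times R^{n-2},D\times R^{n-2})$. Adding the inequalities (\ref{np}) for the two factors shows that it is a Nevanlinna pair. Its complement is again not Kobayashi hyperbolic.

(b) By Theorem \ref{surf} we need only show that $X\setminus D$ is of log general type. Suppose that it is not. Apply Proposition \ref{unb} on a log resolution, with $M=\C$ and $k=1$. Take for $\GG$ all admissible discs centered in a small ball over which the resolution is an isomorphism. We obtain discs in $X\setminus D$ with centers in a compact subset of the smooth locus and with unbounded derivatives at the origin. This contradicts Kobayashi hyperbolicity. \qed

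\end{document}
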